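\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newcommand{\Reali}{{\mathbb R}}
\newcommand{\A}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\R}{{\cal R}}
\newcommand{\U}{{\cal U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\fine}{\hfill$\Box$\medskip}

\begin{document}

\title{An Elementary Proof of the Stability\\ of Sectors with Positive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be a local M\"obius covariant net of von Neumann algebras on $S^1$.
Bertozzini, Conti and Longo proved that, if $\A$ is strongly additive, then
products, conjugates and direct integral components of sectors with positive
energy again have positive energy. We give a short proof of this theorem.
Products are treated by the analytic continuation of one vacuum expectation
value. This requires neither weights nor a reduction to irreducible sectors,
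and makes strong additivity unnecessary. Separately, we shorten the proof of
their criterion for positive energy in terms of unbounded left inverses.
\end{abstract}

\section{Introduction}

A covariant superselection sector with finite statistics has positive energy
\cite{DHR}. The classical argument uses the fact that the product of such a
sector with its conjugate contains the vacuum. For sectors with infinite
dimension this argument is lost, and it is not even evident that the product
of two sectors with positive energy has positive energy.

Bertozzini, Conti and Longo proved that it does, for a strongly additive
M\"obius covariant net on $S^1$, and that positivity also passes to conjugates
and to direct integral components \cite[Theorem 5.13]{BCL}. The product is the
substantial case. They attach an operator valued weight to each sector, and
use spatial derivatives to relate the spectrum condition to its translation
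invariance. For irreducible sectors they obtain this invariance from strong
additivity and a uniqueness theorem. They then compute the weight of a product
by means of Connes cocycles, and reach general sectors by disintegration into
irreducibles.

We know of no other proof in this generality. Under the further assumption of
diffeomorphism covariance, every sector has positive energy by a theorem of
Weiner \cite{We}, extended to solitons in \cite{DIT}. Those proofs use the
stress-energy tensor, and there are strongly additive nets with no
diffeomorphism symmetry \cite{CW}.

We shall argue directly on the translation groups. Let $T$, $T_\rho$,
$T_\sigma$ be the translations in the vacuum sector and in two sectors $\rho$,
$\sigma$. If we localize $\sigma$ to the right of the origin and $\rho$ to the
left, the translations of $\rho\sigma$ are
$$W(a)=T_\sigma(a)\,T(-a)\,T_\rho(a),\qquad a\ge0 .$$
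The two outer factors continue analytically to the upper half-plane, but the
middle one has the wrong sign. We therefore regard $T(-a)$ as a dilate of
$T(-1)$ and continue the dilations instead. When $a$ arrives on the negative
axis the dilations have turned into $\Delta^{\pm1/2}$, with $\Delta$ the vacuum
modular operator of a half-line. The identity
$\Delta^{1/2}X\Omega=JX^*\Omega$ then converts the vacuum expectation value of
the product into that of its adjoint. This is exactly the spectrum condition.

This computation, in Section 2, replaces all the steps listed above. It does
not use strong additivity, irreducibility, or dilation covariance of the
sectors. The device of crossing the modular strip and applying Tomita's
relation on the far side comes from Borchers' theorem \cite{Bo2} and Florig's
proof of it \cite{Fl}, see also \cite{AZ}; a spectral cutoff like ours occurs in
\cite[Prop.~4.3]{BCL}. What we believe to be new is Proposition 2.1 and its use
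for products.

The theorem is completed in Section 4. For conjugates and direct integrals we
keep to the ideas of \cite{BCL}. The latter require an inner implementation of
the M\"obius group, a result of K\"oster \cite{Ko} which we prove in the appendix.

In \cite{BCL} the stability theorem is tied to a characterization of positive
energy by unbounded left inverses. We no longer need this characterization,
but we give a brief proof of it in Section 5, the only place where weights
appear. We do not settle the question, raised in \cite{BCL}, whether
covariance alone forces an irreducible sector to have positive energy.

\section{Perturbed translation groups: a criterion for positivity}

Representations of groups are unitary and strongly continuous, and scalar
products are linear in the second variable. We put
$\Pi=\{\zeta\neq0:\Im\zeta\ge0\}$, with $0\le\arg\zeta\le\pi$. If
$S(a)=e^{iaH}$ with $H\ge0$, then the contractions $S(\zeta)=e^{i\zeta H}$ are
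strongly continuous on $\Pi$ and analytic in its interior.

Let $K$ be a selfadjoint operator and $T$ a one-parameter group such that
$$e^{itK}T(a)e^{-itK}=T(e^ta),\qquad t,a\in\Reali.\eqno(2.1)$$
Put $\Delta=e^{-2\pi K}$, let $P_n$ be the spectral projection of $K$ for
$[-n,n]$, and set
$$T_n^\pm(\zeta)=(\zeta^{iK}P_n)\,T(\pm1)\,(\zeta^{-iK}P_n),\qquad\zeta\in\Pi .$$
These functions are norm continuous on $\Pi$, analytic in the interior, and
bounded by $e^{2\pi n}$. Since $(-a)^{iK}=\Delta^{1/2}a^{iK}$, we have for $a>0$
$$T_n^\pm(a)=P_nT(\pm a)P_n,\qquad
T_n^\pm(-a)=(\Delta^{1/2}P_n)\,T(\pm a)\,(\Delta^{-1/2}P_n).\eqno(2.2)$$

\medskip
\noindent{\bf 2.1 Proposition.} {\sl Let $M$ be a von Neumann algebra with a
cyclic and separating unit vector $\Omega$, modular operator
$\Delta=e^{-2\pi K}$ and modular conjugation $J$. Let $T$ be a one-parameter
group satisfying (2.1) and
$$T(a)\Omega=\Omega,\qquad JT(a)J=T(-a),\qquad T(a)MT(-a)\subset M,\qquad a\ge0 .$$
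Let $T_1$, $T_2$ be one-parameter groups with positive generators such that
$$z(a):=T_1(a)T(-a)\in M,\qquad w(a):=T(-a)T_2(a)\in M',\qquad a\ge0 .$$
Then $W(a):=T_1(a)T(-a)T_2(a)$, $a\ge0$, extends to a one-parameter group with
positive generator.}\medskip

\noindent{\bf Proof.} For $a,b\ge0$ we have
$$W(a)W(b)=T_1(a)w(a)z(b)T_2(b)=T_1(a)z(b)w(a)T_2(b)=W(a+b).$$
Setting $W(-a)=W(a)^*$ we thus get a one-parameter group $W(a)=e^{iaH}$. Let
$$F(a)=(\Omega,W(a)\Omega),\qquad
F_n(\zeta)=(\Omega,T_1(\zeta)T_n^-(\zeta)T_2(\zeta)\Omega).$$
Each $F_n$ is bounded and continuous on $\Pi$ and analytic in the interior. We
claim that, on $\Reali\setminus\{0\}$, we have $|F_n|\le1$ and $F_n\to F$
pointwise.

On the positive axis this is clear from (2.2). For the negative axis, let
$a>0$. Then $T_1(a)\Omega=z(a)\Omega$ and $T_2(-a)\Omega=w(a)^*\Omega$, so
Tomita's relations for $M$ and $M'$ give
$$\Delta^{1/2}T_1(a)\Omega=Jz(a)^*\Omega,\qquad
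\Delta^{-1/2}T_2(-a)\Omega=Jw(a)\Omega .$$
Hence, by (2.2),
$$F_n(-a)=\big(P_nJz(a)^*\Omega,\;T(-a)P_nJw(a)\Omega\big).$$
This has modulus at most $1$ and converges to
$$\big(Jz(a)^*\Omega,\,JT(a)w(a)\Omega\big)
=\big(z(a)T(a)w(a)\Omega,\,\Omega\big)=(W(a)\Omega,\Omega)=F(-a),$$
which proves the claim.

Now let $f$ be smooth with compact support in $(-\infty,0)$. The entire
function $\hat f(\zeta)=\int f(p)e^{-i\zeta p}dp$ is $O(|\zeta|^{-2})$ on $\Pi$,
so $\int_\Reali F_n\hat f=0$ by Cauchy's theorem. By dominated convergence
$$2\pi\,(\Omega,f(H)\Omega)=\int_\Reali F(a)\hat f(a)\,da=0 .$$
Thus $\Omega$ belongs to the spectral subspace $\HH_+$ of $H$ for $[0,\infty)$.

Finally let $u\in M$ be unitary. The hypotheses still hold with $u^*T_1u$ in
place of $T_1$, because
$u^*T_1(a)uT(-a)=u^*z(a)\,T(a)uT(-a)\in M$ for $a\ge0$. This replaces $W(a)$ by
$u^*T_1(a)u\,w(a)=u^*W(a)u$. Therefore $u\Omega\in\HH_+$ as well. The vectors
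$u\Omega$ are total, so $H\ge0$.\fine

\section{Preliminaries on precosheaves and sectors}

We identify $S^1$ with $\Reali\cup\{\infty\}$. An interval $I$ is a nonempty,
nondense open arc, and $I'$ is the interior of its complement. Let $\A$ be a
local conformal precosheaf. That is, $I\mapsto\A(I)$ is an isotonous and local
family of von Neumann algebras on a Hilbert space $\HH$, covariant under a
positive energy representation $V$ of the M\"obius group, with a cyclic
invariant unit vector $\Omega$, unique up to a phase. We write
$\alpha_g=\Ad V(g)$ and $M=\A(0,\infty)$. The unitaries $T(a)$ and $e^{itK}$
represent $x\mapsto x+a$ and $x\mapsto e^tx$.

We use the following standard consequences of the axioms, see \cite{GL2,FJ}.

\begin{description}
\item{1)} {\bf Reeh--Schlieder property}: $\Omega$ is cyclic and separating for
every $\A(I)$.

\item{2)} {\bf Bisognano--Wichmann property}: the modular operator of
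$(M,\Omega)$ is $e^{-2\pi K}$, and the modular conjugation satisfies
$J\A(I)J=\A(rI)$ and $JV(g)J=V(rgr)$, where $rx=-x$.

\item{3)} {\bf Duality}: $\A(I)'=\A(I')$.

\item{4)} {\bf Additivity}: if $I$ is a union of intervals $I_k$, then the
$\A(I_k)$ generate $\A(I)$.
\end{description}

\noindent In particular $M$, $\Omega$ and $T$ are as in Proposition 2.1.

A representation $\rho$ of $\A$ is a family of normal representations $\rho_I$
of the $\A(I)$ on one Hilbert space, compatible with inclusions. We often omit
the index $I$. We call $\rho$ a morphism localized in $I_\rho$ if it acts on
$\HH$ and is the identity on $\A(I_\rho')$. It then maps $\A(I)$ into itself
for $I\supset I_\rho$. A sector is a unitary equivalence class of
representations, possibly reducible, which has a representative localized in
any given interval. Hilbert spaces are assumed separable, and measure spaces
standard, wherever direct integrals occur.

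For the composition of sectors we refer to \cite{GL2}. We need only the
following immediate consequence of its definition: if $I_\rho$ and $I_\sigma$
have disjoint closures, then
$$\rho\sigma=\rho\ \ \text{on }\A(I_\sigma'),\qquad
\rho\sigma=\sigma\ \ \text{on }\A(I_\rho').\eqno(3.1)$$
The conjugate of $\rho$ is given by $\bar\rho_I=j\circ\rho_{rI}\circ j$, where
$j=\Ad J$ \cite{GL1}.

From now on $G$ is either the translation group or the universal cover of the
M\"obius group. In both cases it is connected and simply connected. We say that
$\rho$ is $G$-covariant if there is a representation $V_\rho$ of $G$ with
$$V_\rho(g)\rho_I(X)V_\rho(g)^*=\rho_{gI}(\alpha_g(X)),
\qquad X\in\A(I),\ g\in G,\eqno(3.2)$$
for all $I$. It has positive energy if $V_\rho$ can be chosen so that its
translations $T_\rho$ have a positive generator. Both properties depend only
on the sector.

For a covariant morphism put $z_\rho(g)=V_\rho(g)V(g)^*$, so that
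$z_\rho(gh)=z_\rho(g)\alpha_g(z_\rho(h))$. If an interval $L$ contains $I_\rho$
and $gI_\rho$, and $X\in\A(L')$, then $\rho$ fixes both $X$ and
$\alpha_g^{-1}(X)$. By (3.2), $z_\rho(g)$ commutes with $X$. Hence by duality
$$z_\rho(g)\in\A(L)\qquad\text{whenever }L\supset I_\rho\cup gI_\rho .\eqno(3.3)$$

\section{Stability of the positive energy condition}

\subsection{Composition}

The implementing representation below is the usual one, cf.\
\cite[(5.2)]{BCL}. It takes a simple form because we keep the two charges apart.

\medskip
\noindent{\bf 4.1 Proposition.} {\sl If the sectors $\rho$ and $\sigma$ are
$G$-covariant with positive energy, so is $\rho\sigma$.}\medskip

\noindent{\bf Proof.} Choose representatives localized in $I_\sigma=(2,3)$ and
$I_\rho=(-3,-2)$, and put $L_\sigma=(1,4)$, $L_\rho=(-4,-1)$. Let $\U$ be a
connected neighbourhood of the identity in $G$ such that
$gI_\sigma\subset L_\sigma$ and $gI_\rho\subset L_\rho$ for $g\in\U$. By (3.3),
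$z_\sigma(\U)\subset\A(L_\sigma)$ and $z_\rho(\U)\subset\A(L_\rho)$, and these
algebras commute. Set
$$V_{\rho\sigma}(g):=z_\sigma(g)z_\rho(g)V(g)
=z_\sigma(g)V_\rho(g)=z_\rho(g)V_\sigma(g),\qquad g\in\U .$$
If $g,h,gh\in\U$, then $\alpha_g(z_\sigma(h))=z_\sigma(g)^*z_\sigma(gh)$ commutes
with $z_\rho(g)$, whence
$V_{\rho\sigma}(g)V_{\rho\sigma}(h)=V_{\rho\sigma}(gh)$. As $G$ is simply
connected, $V_{\rho\sigma}$ extends to a representation of $G$.

Let $g\in\U$ and $X\in\A(L_\sigma')$. Then $X$ and $\alpha_g^{-1}(X)$ lie in
$\A(I_\sigma')$, and $\rho(X)\in\A(L_\sigma')$. So (3.1) gives
$$\Ad V_{\rho\sigma}(g)\big(\rho\sigma(\alpha_g^{-1}(X))\big)
=\Ad z_\sigma(g)(\rho(X))=\rho(X)=\rho\sigma(X).$$
The first and last terms also agree for $X\in\A(L_\rho')$, by exchanging the
roles of $\rho$ and $\sigma$. Since $L_\sigma'$ and $L_\rho'$ cover $S^1$,
additivity gives (3.2) for $\rho\sigma$ and $g\in\U$, hence for all $g\in G$.

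By (3.3), for all $a\ge0$ we have
$$T_\sigma(a)T(-a)=z_\sigma(a)\in M,\qquad T(-a)T_\rho(a)=z_\rho(-a)^*\in M'.$$
Thus Proposition 2.1 applies with $T_1=T_\sigma$ and $T_2=T_\rho$. The resulting
group $W$ agrees with $T_{\rho\sigma}$ for small $a\ge0$, hence for all $a$, and
it has a positive generator.\fine

\subsection{Direct integrals and conjugation}

\noindent{\bf 4.2 Proposition.} {\sl A direct integral
$\rho=\int^\oplus\rho_\lambda\,d\mu(\lambda)$ of representations of $\A$ is
$G$-covariant with positive energy if and only if almost every $\rho_\lambda$
is.}\medskip

\noindent{\bf Proof.} Condition (3.2) follows from countably many of its
instances. Indeed it suffices to take $I$ with endpoints in a countable dense
set, $X$ in a countable $\sigma$-weakly dense subset of $\A(I)$, and $g$ in a
countable dense subset of $G$. Normality then gives all $X$, continuity all
$g$, and additivity all $I$.

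Suppose $\rho$ is $G$-covariant with positive energy. The von Neumann algebra
$\R$ generated by the $\rho_I(\A(I))$ consists of decomposable operators and is
normalized by $V_\rho$. By Lemma A.1 we may choose $V_\rho$ with values in $\R$.
Then $V_\rho$ is a direct integral of representations $V_\lambda$ of $G$
\cite[18.7]{Di}. Outside a null set, $V_\lambda$ has positive energy and
satisfies the countably many identities above for $\rho_\lambda$.

For the converse we may assume that all $\rho_\lambda$ act on one Hilbert space.
The representations of $G$ on it form a Polish space under strong convergence,
uniform on compact sets. Those with positive energy form a closed subset.
After discarding a null set, the pairs $(\lambda,V')$ such that $V'$ has
positive energy and satisfies (3.2) for $\rho_\lambda$ form a Borel set with
nonempty sections. Such a set admits a $\mu$-measurable selection
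$\lambda\mapsto V_\lambda$, by the Jankov--von Neumann theorem \cite[18.1]{Ke}.
Take $V_\rho=\int^\oplus V_\lambda\,d\mu(\lambda)$.\fine

We can now prove \cite[Theorem 5.13]{BCL}, with the hypothesis of strong
additivity removed.

\medskip
\noindent{\bf 4.3 Theorem.} {\sl Let $\A$ be any local conformal precosheaf on
$S^1$, and let $\rho$, $\sigma$ be sectors which are M\"obius covariant (resp.\
covariant under the translations fixing a given point $\infty$) with positive
energy. Then the same is true of $\rho\sigma$, of $\bar\rho$, and of almost
every component in any direct integral decomposition of $\rho$.}\medskip

\noindent{\bf Proof.} By Propositions 4.1 and 4.2, only $\bar\rho$ is left. As in
\cite{GL1,BCL}, put $V_{\bar\rho}(g)=JV_\rho(rgr)J$. Since
$\alpha_{rgr}\circ j=j\circ\alpha_g$, this satisfies (3.2) for $\bar\rho$. If
$T_\rho(a)=e^{iaH_\rho}$, then $T_{\bar\rho}(a)=JT_\rho(-a)J$ has the positive
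generator $JH_\rho J$.\fine

\noindent{\bf 4.4 Remark.} The statement on translations also holds for the
morphisms of the net on $\Reali$ considered in \cite[Sect.~3]{BCL}, which are
only required to be localizable in every half-line. There $\rho\sigma$ is
formed by localizing $\sigma$ in $(0,\infty)$ and extending $\rho$ normally to
the algebras $\A(b,\infty)$. We may take $\rho$ localized in $(-\infty,0)$, and
Proposition 2.1 applies as before. For $a\ge0$ we have
$W(a)=z_\sigma(a)T_\rho(a)=\rho(z_\sigma(a))T_\rho(a)$, so that
$$\Ad W(a)\circ\rho\sigma
=\rho\circ\Ad z_\sigma(a)\circ\alpha_a\circ\sigma=\rho\sigma\circ\alpha_a .$$
The arguments for conjugates and direct integrals are unchanged, with $I$
ranging over bounded intervals.

\section{The unbounded left inverse}

Nothing in this section is needed for Theorem 4.3. We recover the criterion
\cite[Prop.~5.16, Cor.~5.17]{BCL}, using the construction and the uniqueness
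argument of that paper. The proof becomes shorter because covariance turns
out to be automatic, and because we work with the left inverse itself.

Let $\A$ be strongly additive, that is $\A(I)$ is generated by the algebras of
the two intervals obtained by removing a point from $I$. Let $\rho$ be an
irreducible M\"obius covariant morphism localized in $I_\rho$, and put
$\beta_g=\Ad V_\rho(g)$. We write $\omega$ for the vacuum state, $\overline N^+$
for the extended positive part of a von Neumann algebra $N$, and n.s.f.\ for
normal, semifinite and faithful.

For $I\supset I_\rho$, a {\it left inverse on} $I$ is a map
$\phi_I:\A(I)^+\to\overline{\A(I)}^+$ such that $\rho\phi_I$ is an n.s.f.\
operator valued weight from $\A(I)$ to $\rho(\A(I))$. An {\it unbounded left
inverse} of $\rho$ is a family of such maps which is consistent, in the sense
that $\phi_L$ extends $\phi_I$ for $I\subset L$. It is {\it covariant} if
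$\alpha_g^{-1}\phi_{gI}\beta_g=\phi_I$ whenever $I\cap gI\supset I_\rho$.

We use two general theorems, for which see also \cite{St}.

\begin{description}
\item{a)} (Connes \cite{Co}.) Let $\Omega$ be cyclic and separating for $N$, with
modular operator $\Delta$. Let $D$ be a positive nonsingular selfadjoint
operator with $\Ad D^{it}=\Ad\Delta^{it}$ on $N'$. Then there is an n.s.f.\
weight $\psi$ on $N$, with modular group $\Ad D^{it}$, such that
$\psi(XX^*)=\|D^{1/2}X\Omega\|^2\in[0,\infty]$ for $X\in N$. The vectors
$X\Omega$ for which this is finite form a core for $D^{1/2}$.

\item{b)} (Haagerup \cite{Ha}.) Let $\psi$, $\chi$ be n.s.f.\ weights on $N$ and
on $N_0\subset N$ whose modular groups agree on $N_0$. Then $\psi=\chi E$ for a
unique n.s.f.\ operator valued weight $E$ from $N$ to $N_0$. If
$N_0'\cap N=\mathbb C$, all n.s.f.\ operator valued weights from $N$ to $N_0$
are proportional.
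\end{description}

\noindent{\bf 5.1 Proposition.} {\sl With $\A$ and $\rho$ as above, $\rho$ has
positive energy if and only if it has a covariant unbounded left inverse.}\medskip

\noindent{\bf Proof.} For $I\supset I_\rho$ let $K_I$ be the generator of the
dilations of $I$ in the representation $V_\rho$, and put $D_I=e^{-2\pi K_I}$.
Since $\rho$ is the identity on $\A(I)'$, a) gives a weight $\psi_I$ on $\A(I)$
with
$$\psi_I(XX^*)=\|D_I^{1/2}X\Omega\|^2,\qquad X\in\A(I).\eqno(5.1)$$
By (3.2) its modular group extends that of $\omega\rho^{-1}$ on $\rho(\A(I))$.
So b) gives a unique left inverse $\phi_I$ on $I$ with $\omega\phi_I=\psi_I$.
Strong additivity and irreducibility give $\rho(\A(I))'\cap\A(I)=\mathbb C$, so
every left inverse on $I$ is a multiple of $\phi_I$.

The family $\phi_I$ is always covariant. Let $I\cap gI\supset I_\rho$ and
$X\in\A(I)$. By (3.2), $Y=V_\rho(g)XV(g)^*$ commutes with $\A(gI')$, so
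$Y\in\A(gI)$. Moreover $YY^*=\beta_g(XX^*)$ and $Y\Omega=V_\rho(g)X\Omega$. As
$D_{gI}=V_\rho(g)D_IV_\rho(g)^*$, (5.1) gives $\psi_{gI}\beta_g=\psi_I$. By
uniqueness $\alpha_g^{-1}\phi_{gI}\beta_g=\phi_I$.

Only consistency is therefore at issue. An inclusion of intervals is a
composite of at most two inclusions with a common endpoint. Up to a M\"obius
transformation and the reflection $j$, it thus suffices to consider
$$I_\rho\subset I=(1,\infty)\subset L=(0,\infty).$$
Here $D_I=T_\rho(1)D_LT_\rho(-1)$. Write $T_\rho(a)=e^{iaH_\rho}$.

Suppose that an unbounded left inverse exists. Then $\psi_L=c\,\psi_I$ on
$\A(I)^+$ for some $c>0$. By (5.1) and the core property, $D_L\le cD_I$ as
forms. As in \cite{Wi}, we use the operator monotonicity of the logarithm. On
the smooth vectors of $V_\rho$, which are a core for $H_\rho$, it gives
$$2\pi H_\rho=\log D_I-\log D_L\ge-\log c .$$
The spectrum of $H_\rho$ is invariant under dilations, so $H_\rho\ge0$.

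Conversely let $H_\rho\ge0$, and form $T_n^+$ from $K_L$ and $T_\rho$ as in
Section 2. By (2.2), $T_n^+(\zeta)=P_nT_\rho(\zeta)P_n$ for $\zeta>0$, hence on
all of $\Pi$. Taking $\zeta=-1$ we get
$D_L^{1/2}P_nT_\rho(1)\eta=P_nT_\rho(-1)D_L^{1/2}\eta$ for $\eta\in P_m\HH$ and
$n\ge m$. Letting $n\to\infty$ and taking closures gives Davidson's relation
\cite{Da}
$$D_L^{1/2}T_\rho(1)\supset T_\rho(-1)D_L^{1/2}.$$
Thus $\|D_L^{1/2}\xi\|=\|D_I^{1/2}\xi\|$ on the domain of $D_I^{1/2}$, and by (5.1)
$$\psi_L(X)=\psi_I(X)\qquad\text{if }X\in\A(I)^+\text{ and }\psi_I(X)<\infty .\eqno(5.2)$$

If $X\in\A(I)^+$ and $u\in\A(0,1)$ is unitary, then $\rho(u)=u$ commutes with
$X$, so $u\phi_L(X)u^*=\phi_L(X)$. The spectral projections of $\phi_L(X)$
therefore lie in $\A(0,1)'\cap\A(L)$, which is $\A(I)$ by strong additivity.
Hence $\rho\phi_L$ restricts to a normal faithful operator valued weight from
$\A(I)$ to $\rho(\A(I))$.

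This restriction is semifinite. Indeed, if $Y\in\A(I)$ and
$\psi_I(Y^*Y)<\infty$, then $\omega\phi_L(Y^*Y)<\infty$ by (5.2), so the
spectral projections $p_k$ of $\phi_L(Y^*Y)$ for $[0,k]$ increase to $1$. The
operators $Y_k=Y\rho(p_k)$ converge strongly to $Y$, and each
$\phi_L(Y_k^*Y_k)$ is bounded. It follows that $\phi_L=c\,\phi_I$ on $\A(I)^+$,
and (5.2) forces $c=1$.\fine

\appendix
\section{Appendix. Inner implementation}

We use Borchers' theorem \cite{Bo1}, in the form of \cite[Theorem 3.2.46]{BR}: if
a one-parameter group with positive generator normalizes a von Neumann algebra
$\R$, then the same automorphisms of $\R$ are induced by a one-parameter group
in $\R$ with positive generator. We also use Bargmann's theorem \cite{Ba}: a
continuous projective unitary representation of a connected, simply connected,
semisimple Lie group lifts to a unitary representation.

For the M\"obius group the following lemma is due to K\"oster \cite{Ko}. Its idea
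is already in the proof of \cite[Lemma 5.14]{BCL}.

\medskip
\noindent{\bf A.1 Lemma.} {\sl Suppose a positive energy representation of $G$
on a separable Hilbert space normalizes a von Neumann algebra $\R$. Then the
same automorphisms of $\R$ are induced by a positive energy representation of
$G$ with values in $\R$.}\medskip

\noindent{\bf Proof.} For translations this is Borchers' theorem. In the
M\"obius case let $\tau_1$ be the translation subgroup, and choose conjugates
$\tau_2$, $\tau_3$ of it such that the three generators are a basis of the Lie
algebra. By Borchers' theorem the action of $\tau_k(s)$ on $\R$ is induced by
$u_k(s)=e^{ish_k}\in\R$ with $h_k\ge0$. Let $\R=\int^\oplus\R_x\,d\nu(x)$ be the
central decomposition. Subtracting from $h_k$ an operator affiliated with the
centre, we may assume that $\inf\Sp h_{k,x}=0$ for all $x$.

For $g=\tau_1(s_1)\tau_2(s_2)\tau_3(s_3)$ with small $s_k$, put
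$u(g)=u_1(s_1)u_2(s_2)u_3(s_3)$. Near the identity $u(g)u(g')u(gg')^*$ is
central. Hence, for almost every $x$, $u_x(g)u_x(g')u_x(gg')^*$ is a scalar for
a countable dense set of pairs $g,g'$ near the identity, and by continuity for
all such pairs. Thus $u_x$ extends to a projective representation of $G$, which
lifts to a representation $V_x$ by Bargmann's theorem.

The generator of $V_x\circ\tau_k$ is $h_{k,x}+c$ for some real $c$. Its spectrum
has infimum $c$ and is invariant under dilations, so $c=0$ and
$V_x(\tau_k(s))=u_{k,x}(s)$. Since the $\tau_k$ generate $G$, the field $V_x$ is
measurable, and $\int^\oplus V_x\,d\nu(x)$ is the required representation.\fine

\end{document}
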